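# Sharp thresholds for the incidental parameter problem in non-stationary panels with serial dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a panel of $N$ individuals observed over $T$ periods we consider parameters defined by nonlinear moment conditions with fixed effects. The serial dependence is left unspecified, and the distribution of the data may change arbitrarily over time. Available bias corrections for such data need $T$ to grow like a power of $N$. For analytic moment functions and geometrically mixing observations we show that $\sqrt{NT}$-consistent estimation is possible throughout this class if and only if $\log N=o(\sqrt T)$. The estimator is computed by a recursion along a permutation of the time axis, which also yields a pivotal self-normalized statistic. If the moment functions are bounded and their expectations do not depend on time, the necessary and sufficient condition is $\log N=o(T/\log T)$.

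## 1. Introduction

Since the work of Neyman and Scott (1948), the estimation of a few parameters in the presence of many individual effects has been a central problem in statistics and econometrics. We observe independent time series $(Z_{it})_{t=1,\dots,T}$, $i=1,\dots,N$, which satisfy
$$
\mathbb E\,v(Z_{it};\theta_0,\alpha_i)=0\ \text{ for all } i,t,\qquad \sum_{i=1}^N\mathbb E\,u(Z_{it};\theta_0,\alpha_i)=0\ \text{ for all } t. \tag{1.1}
$$
Here $\theta_0\in\mathbb R^p$ is the parameter of interest, $\alpha_1,\dots,\alpha_N\in\mathbb R^d$ are fixed effects, and $u$ and $v$ are known functions with values in $\mathbb R^p$ and $\mathbb R^d$.

The parameter $\theta_0$ may be a *common parameter*, such as the slope in a probit or Poisson regression with serially correlated errors. It may also be an *average effect*. For example, the mean slope $\theta_0=N^{-1}\sum_i\alpha_i$ in a regression with heterogeneous coefficients (Pesaran and Smith, 1995) corresponds to $Z=(X,Y)$ and
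$$
v(Z;\theta,a)=X(Y-aX),\qquad u(Z;\theta,a)=a-\theta. \tag{1.2}
$$

The solution of the empirical version of (1.1) typically has a standard deviation of order $(NT)^{-1/2}$ and a bias of order $1/T$. In most panels $N$ is much larger than $T$, and the bias dominates. A correction of fixed order replaces $1/T$ by a higher power of $1/T$. This leaves open how long a panel has to be if *any* estimator may be used. The question is hardest when the serial dependence is unknown, because persistent errors are then difficult to distinguish from individual effects.

In this paper we answer the question for analytic moment functions and geometrically mixing data.

* For non-stationary panels the critical length is $T\asymp(\log N)^2$. Above this order we construct an asymptotically centred normal estimator with the usual variance, together with pivotal confidence intervals. Below it, no estimator is $\sqrt{NT}$-consistent, even in model (1.2).
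* For bounded moment functions whose expectations do not depend on time, the critical length is $T\asymp\log N\,\log\log N$. The lower bound holds already for a common parameter in a binary response model.

The main estimator rests on an idea which Heinrichs and Dette (2021) introduced for testing hypotheses about a trend. They permute a non-stationary sample so that each segment of the permuted sample is spread over the whole observation period. In their work this makes the variance of a partial sum linear in its length. Here it also gives all segments almost the same Jacobian matrix. A recursion along the segments then becomes a contraction, and each of its steps multiplies the bias by a small factor.

The model and the recursion are described in Section 2. Section 3 contains the estimator and its limit distribution, and Section 4 the lower bounds and the time-homogeneous case. All proofs are given in Appendix A.

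### 1.1. Related literature

First order corrections were developed by Hahn and Newey (2004) for independent observations, and by Hahn and Kuersteiner (2011) and Fernández-Val and Weidner (2016) for mixing observations with $N\asymp T$. The split-panel jackknife of Dhaene and Jochmans (2015) can be iterated to a fixed order, and Higgins (2026) uses subpanels for inference as well. Splitting a panel into consecutive parts requires homogeneity over time, which excludes trends and breaks (Fernández-Val and Weidner, 2016, Assumption 4.3).

The closest work concerns corrections of high order. Bonhomme, Jochmans and Weidner (2024) construct estimating equations which are orthogonal to any fixed order in likelihood models. Bonhomme, Jochmans, Newey and Weidner (2026) do so for moment conditions such as (1.1), using independent and identically distributed copies of the data. Both allow $N$ to be a power of $T$. Beyhum, Dhaene, Pakel and Weidner (2026) obtain an exponentially small bias for average effects when the likelihood is known; see also the identification bounds of Chernozhukov et al. (2013). Our lower bounds show that exponential decay is impossible under unspecified serial dependence. We are not aware of earlier results in this setting that allow $N$ to grow faster than every power of $T$, or that determine the necessary length.

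Several of our tools are borrowed. Self-normalization is used as in Shao (2010) and Heinrichs and Dette (2021); Heinrichs (2025) applies the same permutation to CUSUM tests. The operator $D$ below is Leibenzon's solution of Gleason's problem (Rudin, 1980, Section 6.6). In linear models our recursion reduces to a Neumann series with independent factors, similar to the decorrelation of Deshpande et al. (2018). The preliminary estimator is a median of means. In Section 4.2 we combine the iteration of Schulz (1933) with Cantor-type blocks as in Merlevède, Peligrad and Rio (2009). The lower bounds use the method of two fuzzy hypotheses (Tsybakov, 2009).

## 2. The estimation problem and mathematical preliminaries

Limits are taken as $T\to\infty$. The number $N\ge1$, the parameters and the distribution of the data may depend on $T$, while the constants in the assumptions do not. Our results are therefore uniform over classes of panels with common constants. The letter $C$ denotes a generic constant, $|\cdot|$ is the sum of the absolute values of the entries of a vector or matrix, and $\|\cdot\|_s$ is the $L^s$-norm of a random variable. We put
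$$q=\lceil\log(NT)\rceil .$$

### 2.1. Moment conditions with fixed effects

Write $m=(u,v)$ and $\bar m_i=(\bar u_i,\bar v_i)=T^{-1}\sum_t\mathbb E\,m(Z_{it};\cdot,\cdot)$.

**Assumption 2.1.** The sets $\Theta\subset\mathbb R^p$ and $\mathcal A\subset\mathbb R^d$ are compact and convex, $\alpha_i\in\mathcal A$, and $\theta_0\in\Theta$ stays away from the boundary of $\Theta$. The function $m(z;\cdot,\cdot)$ extends holomorphically to a fixed complex neighbourhood of $\Theta\times\mathcal A$, where it is bounded by $M(z)\ge1$. Moreover, $\|M(Z_{it})\|_8\le C$.

With all functions evaluated at $(\theta_0,\alpha_i)$, define
$$
J_i=\partial_a\bar v_i,\qquad U_i=\partial_a\bar u_i,\qquad \Lambda_i=U_iJ_i^{-1},\qquad \xi_{it}=u(Z_{it})-\Lambda_iv(Z_{it}),
$$
$$
G=\frac1N\sum_i(\partial_\theta\bar u_i-\Lambda_i\partial_\theta\bar v_i),\qquad \Sigma=\operatorname{Var}\Big(\frac1{\sqrt{NT}}\sum_{i,t}\xi_{it}\Big),\qquad V=G^{-1}\Sigma G^{-\top}.
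$$
The matrix $V$ is the usual first order variance of the fixed effects estimator.

**Assumption 2.2.** The matrices $J_i^{-1}$, $G^{-1}$ and $\Sigma^{-1}$ exist and are uniformly bounded. For every $\varepsilon>0$ there is an $\eta>0$ such that, for $(\theta,a_1,\dots,a_N)\in\Theta\times\mathcal A^N$,
$$
\max_i|\bar v_i(\theta,a_i)|+\Big|\frac1N\sum_i\bar u_i(\theta,a_i)\Big|\le\eta \tag{2.1}
$$
implies $|\theta-\theta_0|+\max_i|a_i-\alpha_i|\le\varepsilon$.

Identification is required only on average over time. Long stretches of the sample may be uninformative about $\alpha_i$.

### 2.2. Non-stationary mixing processes

Let $\beta(k)$ be the supremum, over $T$, $i$ and $t$, of the total variation distance between the joint law of $(Z_{is})_{s\le t}$ and $(Z_{is})_{s\ge t+k}$ and the product of their laws. Put $\beta(0)=1$.

**Assumption 2.3.** $\sum_k k\,\beta(k)^{1/2}<\infty$.

We call the panel *geometrically mixing* if $\beta(k)\le Ce^{-ck}$ for some $c>0$.

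We use two standard facts (Doukhan, 1994). First, the joint law of $n$ blocks of one series, separated by gaps of length $g$, is within total variation distance $(n-1)\beta(g)$ of the product of their laws. Second, under Assumption 2.3, centred variables $Y_t=y_t(Z_{it})$ with $\|Y_t\|_8\le1$ satisfy
$$
|\operatorname{Cov}(Y_s,Y_t)|\le C\beta(|s-t|)^{1/2},\qquad \Big\|\sum_{t\in I}Y_t\Big\|_4\le C|I|^{1/2} \tag{2.2}
$$
for every interval $I$.

### 2.3. The problem of removing the bias

Suppose that preliminary estimates $\tilde\alpha_i$ of $\alpha_i$ and $H_i$ of $J_i^{-1}$ are available. For a set $I$ of periods, called a *fold*, let $m_{iI}=(u_{iI},v_{iI})=|I|^{-1}\sum_{t\in I}m(Z_{it};\cdot,\cdot)$. For fixed $\theta$ consider the power series
$$
P_{iI}(x)=u_{iI}(\theta,\tilde\alpha_i+x),\qquad Q_{iI}(x)=H_i\,v_{iI}(\theta,\tilde\alpha_i+x).
$$
The bias arises because we can evaluate a series at $0$, but not at the unknown point $x_i=\alpha_i-\tilde\alpha_i$. For a power series $f$ with $p$ components and Jacobian matrix $f'$, define
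$$
Df(x)=\int_0^1f'(sx)\,ds,\qquad (R_{iI}f)(x)=Df(x)\,\big(x-Q_{iI}(x)\big).
$$
Since $f(x)=f(0)+Df(x)x$, we have
$$
f(x)=f(0)+(R_{iI}f)(x)+Df(x)\,Q_{iI}(x). \tag{2.3}
$$

At $\theta=\theta_0$ and $x=x_i$ the last term is centred, provided that the data in $I$ are independent of $f$ and of the preliminary estimates. Up to centred noise, $f(x_i)$ is thus the known value $f(0)$ plus the value of the new series $R_{iI}f$ at $x_i$. If $Q_{iI}(x)$ is close to $x$, the new series is much smaller than $f$, and the step can be repeated with a fresh fold.

This requires the Jacobian matrix of *every* fold to be close to $J_i$. For consecutive periods of a non-stationary series the requirement fails, and the Jacobian matrix may even be singular. We therefore change the order of the observations.

## 3. A pivotal statistic without incidental parameter bias

### 3.1. Permuting the time axis

The construction depends on one tuning sequence, the gap length $g$.

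**Assumption 3.1.** The integers $g\ge1$ satisfy $NT\beta(g)\to0$ and $gq=o(T)$.

**Remark 3.2.** For geometrically mixing panels, $g=\lceil\sqrt T\rceil$ satisfies Assumption 3.1 whenever $\log N=o(\sqrt T)$. The mixing constants need not be known. More generally, if $\beta(k)\le C\exp(-ck^\gamma)$, one can take $g=\lceil T^{1/(1+\gamma)}\rceil$ whenever $\log N=o(T^{\gamma/(1+\gamma)})$.

Put $\ell=\lceil(T/(gq))^{1/3}\rceil$, $b=g\ell$ and $K=\lfloor T/(\ell(b+g))\rfloor$. Then
$$
\ell\to\infty,\qquad K/q\to\infty,\qquad Kb\ell/T\to1. \tag{3.1}
$$
Consider the blocks $\mathcal B_s=(s-1)(b+g)+\{1,\dots,b\}$, $s=1,\dots,K\ell$. They form $\ell$ *strata*, each consisting of $K$ consecutive blocks. Let $\pi_1,\dots,\pi_\ell$ be independent uniform permutations of $\{1,\dots,K\}$, independent of the data, and define the folds
$$
I_k=\bigcup_{j=1}^\ell\mathcal B_{(j-1)K+\pi_j(k)},\qquad k=1,\dots,K.
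$$
Each fold contains one block from each stratum. If all $\pi_j$ were the identity, the order $I_1,I_2,\dots$ would be the permutation of Heinrichs and Dette (2021), applied to blocks. Shuffling within the strata removes the need for any smoothness in time. We write $P_{ik}$ for $P_{iI_k}$, and similarly for other quantities.

**Algorithm 3.3.** Let $\lambda\in(0,1]$, $k_\lambda=\lfloor\lambda(K-2q)\rfloor$ and $e_k=\mathbf 1(1\le k\le k_\lambda)$.

1. Use the last $q$ folds as *pilot folds*. Let $(\tilde\theta,\tilde\alpha_1,\dots,\tilde\alpha_N)$ minimize the left-hand side of (2.1), with $\bar m_i$ replaced by the entrywise median of $m_{iI}$ over the pilot folds. Let $H_i$ be the Moore–Penrose inverse of the entrywise median of $\partial_av_{iI}(\tilde\theta,\tilde\alpha_i)$ over these folds.
2. Starting from $f_{i0}=0$, compute
$$
f_{ik}=e_kP_{ik}+R_{ik}f_{i,k-1},\qquad \Psi_\lambda(\theta)=\frac1{NK}\sum_{i=1}^N\sum_{k=1}^{k_\lambda+q}f_{ik}(0). \tag{3.2}
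$$
3. Let $\hat\theta(\lambda)$ be a zero of $\Psi_\lambda$ in $\Theta$ closest to $\tilde\theta$. If there is none, put $\hat\theta(\lambda)=\tilde\theta$.

All selections are taken to be measurable. The value $f_{ik}(0)$ involves only derivatives of $m$ of order less than $k$, so that (3.2) is a finite computation.

**Theorem 3.4.** *Let Assumptions 2.1–2.3 and 3.1 be satisfied. The finite dimensional distributions of*
$$
\big\{\lambda\sqrt{NT}\,V^{-1/2}\big(\hat\theta(\lambda)-\theta_0\big)\big\}_{\lambda\in(0,1]}
$$
*converge to those of a standard Brownian motion in $\mathbb R^p$. In particular,*
$$\sqrt{NT}\,V^{-1/2}\big(\hat\theta(1)-\theta_0\big)\rightsquigarrow\mathcal N(0,I_p).$$

### 3.2. Self-normalization

For average effects the variables $\xi_{it}$ are not centred for each individual, so the usual clustered variance estimator is not consistent for $V$. Theorem 3.4 makes an estimate of $V$ unnecessary.

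**Corollary 3.5.** *Let the assumptions of Theorem 3.4 be satisfied, let $y\in\mathbb R^p\setminus\{0\}$, and let $\nu$ be a probability measure with finite support in $(0,1)$. Then*
$$
\frac{y^\top(\hat\theta(1)-\theta_0)}{\int\lambda\,|y^\top(\hat\theta(\lambda)-\hat\theta(1))|\,d\nu(\lambda)}\rightsquigarrow\frac{W(1)}{\int|W(\lambda)-\lambda W(1)|\,d\nu(\lambda)},
$$
*where $W$ is a real standard Brownian motion.*

The quantiles of the limit give asymptotically exact tests and confidence intervals for $y^\top\theta_0$.

## 4. The minimal length of a panel

### 4.1. Non-stationary panels

Algorithm 3.3 uses at least $\log N$ folds, and under geometric mixing it separates them by gaps of order at least $\log N$. The next result shows that no method avoids the product of these two costs.

**Theorem 4.1.** *Let $\beta_0:\mathbb N\to(0,1]$ be non-increasing with $\sum_k k\beta_0(k)^{1/2}<\infty$, and put*
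$$
\Delta_T=\max_{1\le h\le T}\frac{\beta_0(h)\,3^{-\lceil T/h\rceil}}{40\,T}.
$$
*In model (1.2) there is a class of panels with bounded observations and $\beta\le\beta_0$, satisfying Assumptions 2.1–2.3 with common constants, over which every estimator $\hat\theta$ satisfies*
$$
\sup\,\mathbb P\big(|\hat\theta-\theta_0|\ge\Delta_T\big)\ge\frac12-\frac1{N\Delta_T^2}.
$$

For $\beta_0(k)=\exp(-ck^\gamma)$ we have $\Delta_T\ge\exp(-CT^{\gamma/(1+\gamma)})$. All exponents in Remark 3.2 are therefore optimal.

### 4.2. Time-homogeneous panels

To isolate the cost of non-stationarity, we call a panel *homogeneous* if $\mathbb E\,m(Z_{it};\cdot,\cdot)$ does not depend on $t$. This includes all stationary panels. The operators $A_{iI}=\mathrm{Id}-R_{iI}$ then have a common mean, and its inverse can be approximated by a quadratically convergent iteration.

In this subsection let $r=\lceil\log_2q\rceil$ and $b=\lceil(T/(q\log q))^{2/3}\rceil$. A *tree* of depth $0$ is empty. A tree of depth $j\ge1$ is an interval of periods arranged as
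$$
\text{tree of depth } j-1,\quad\text{gap},\quad\text{root fold } I,\quad\text{gap},\quad\text{tree of depth } j-1,
$$
where each of the three middle parts has length $b2^j$. It contains $2^j-1$ folds and has length $3bj2^j$. For individual $i$ we attach the operator $\mathrm{Id}$ to the empty tree. To any other tree we attach
$$
B=B'+B''-B'A_{iI}B'', \tag{4.1}
$$
where $B'$ and $B''$ belong to its two subtrees.

Place three trees of depth $r$ at the start of the sample, each followed by a gap of length $b2^r$, and let $I_*$ be the remaining interval. The folds of the first tree serve as pilot folds in step 1 of Algorithm 3.3. Let $B_i^{(2)}$ and $B_i^{(3)}$ be the operators of the other two trees, and let $I_\circ$ be the root fold of the second tree. Put
$$
f_i=B_i^{(2)}P_{iI_\circ},\qquad \Psi^*(\theta)=\frac1N\sum_i\big[f_i+B_i^{(3)}(P_{iI_*}-A_{iI_*}f_i)\big](0),
$$
and define $\hat\theta^*$ from $\Psi^*$ as in step 3.

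**Theorem 4.2.** *Let Assumptions 2.1 and 2.2 be satisfied with bounded $M$, and let the panel be homogeneous and geometrically mixing. If $\log N=o(T/\log T)$, then $\sqrt{NT}\,V^{-1/2}(\hat\theta^*-\theta_0)\rightsquigarrow\mathcal N(0,I_p)$.*

For the converse we use a complementary log-log model with a control and a treatment response in each period. After reparametrization, $Z=(Y_0,Y_1)\in\{0,1\}^2$ and
$$
v(Z;\theta,a)=Y_0-a,\qquad u(Z;\theta,a)=Y_1-a^\theta,\qquad \Theta=[1,2],\quad\mathcal A=[\tfrac14,\tfrac34]. \tag{4.2}
$$

**Theorem 4.3.** *Let $c>0$. In model (4.2) there is a class of homogeneous panels with $\beta(k)\le e^{-ck}$, satisfying Assumptions 2.1–2.3 with common constants and both moment conditions for each individual, such that for large $T$, every $N$ and every estimator $\hat\theta$,*
$$
\sup\,\mathbb P\Big(|\hat\theta-\theta_0|\ge\tfrac12e^{-11cT/\log T}\Big)\ge\tfrac12 .
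$$

We say that a sequence $N=N_T$ is *feasible* for a family of panels if, for every moment function and every choice of the constants in the assumptions, some estimator is uniformly $\sqrt{NT}$-consistent.

**Corollary 4.4.** *Consider geometrically mixing panels satisfying Assumptions 2.1 and 2.2.*

1. *A sequence is feasible for this family if and only if $\log N=o(\sqrt T)$.*
2. *It is feasible for the homogeneous panels with bounded $M$ if and only if $\log N=o(T/\log T)$.*

**Remark 4.5.** These are asymptotic statements about families of models, and special models may need fewer periods. Three finer questions are not settled here.

1. Theorem 4.1 concerns an average effect. For common parameters alone, our results place the non-stationary threshold between $\log N\log\log N$ and $(\log N)^2$.
2. The processes in Theorem 4.3 are homogeneous but not strictly stationary. The threshold under strict stationarity could be smaller.
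3. If $\beta(k)\le k^{-s}$ with $s>4$, Theorem 3.4 covers $N\le T^{s-1-\varepsilon}$ and Theorem 4.1 excludes $N/T^{2s+2}\to\infty$. The threshold is then polynomial, but we do not determine its exponent.

## References

Beyhum, J., G. Dhaene, C. Pakel and M. Weidner (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.

Bonhomme, S., K. Jochmans, W. K. Newey and M. Weidner (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.

Bonhomme, S., K. Jochmans and M. Weidner (2024). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

Carlen, E., E. H. Lieb and M. Loss (2006). An inequality of Hadamard type for permanents. *Methods Appl. Anal.* 13, 1–18.

Chernozhukov, V., I. Fernández-Val, J. Hahn and W. Newey (2013). Average and quantile effects in nonseparable panel models. *Econometrica* 81, 535–580.

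Deshpande, Y., L. Mackey, V. Syrgkanis and M. Taddy (2018). Accurate inference for adaptive linear models. *Proc. 35th ICML*.

Dhaene, G. and K. Jochmans (2015). Split-panel jackknife estimation of fixed-effect models. *Rev. Econ. Stud.* 82, 991–1030.

Doukhan, P. (1994). *Mixing: Properties and Examples*. Springer.

Fernández-Val, I. and M. Weidner (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. *J. Econometrics* 192, 291–312.

Hahn, J. and G. Kuersteiner (2011). Bias reduction for dynamic nonlinear panel models with fixed effects. *Econometric Theory* 27, 1152–1191.

Hahn, J. and W. Newey (2004). Jackknife and analytical bias reduction for nonlinear panel models. *Econometrica* 72, 1295–1319.

Heinrichs, F. (2025). Self-normalization for CUSUM-based change detection in locally stationary time series. arXiv:2509.07112.

Heinrichs, F. and H. Dette (2021). A distribution free test for changes in the trend function of locally stationary processes. *Electron. J. Stat.* 15. arXiv:2005.11132.

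Higgins, A. (2026). Jackknife inference for fixed effects models. arXiv:2602.21903.

Merlevède, F., M. Peligrad and E. Rio (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In *High Dimensional Probability V*, 273–292.

Neyman, J. and E. L. Scott (1948). Consistent estimates based on partially consistent observations. *Econometrica* 16, 1–32.

Pesaran, M. H. and R. Smith (1995). Estimating long-run relationships from dynamic heterogeneous panels. *J. Econometrics* 68, 79–113.

Rudin, W. (1980). *Function Theory in the Unit Ball of $\mathbb C^n$*. Springer.

Schulz, G. (1933). Iterative Berechnung der reziproken Matrix. *Z. Angew. Math. Mech.* 13, 57–59.

Shao, X. (2010). A self-normalized approach to confidence interval construction in time series. *J. R. Stat. Soc. B* 72, 343–366.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

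## Appendix A. Proofs of main results

Section A.1 collects estimates needed for both upper bounds. In the proofs of these bounds $T$ is large and, by passing to subsequences, we assume that $G$ and $\Sigma$ converge.

### A.1. Folds, preliminary estimators and power series

For a fold $I$ let $M_{iI}=|I|^{-1}\sum_{t\in I}M(Z_{it})$ and
$$
\zeta_{iI}=\sup_{\Theta\times\mathcal A}\big(|m_{iI}-\bar m_i|+|\nabla m_{iI}-\nabla\bar m_i|\big).
$$
By Cauchy's estimates, the Taylor coefficients of order $j$ of $m_{iI}$ are bounded by $C^{j+1}M_{iI}$ on a fixed complex neighbourhood of $\Theta\times\mathcal A$.

**Lemma A.1.** *In the setting of Section 3, suppose that the blocks of each series are independent.*

*(i) $\chi:=\max_{i,k}\|\zeta_{ik}\|_4\to0$.*

*(ii) If, for each $k$, $F_k\ge0$ is a function of $I_k$ and $(Z_{it})_{t\in I_k}$, then $\|\prod_kF_k\|_2\le\prod_k\|F_k\|_4$.*

*Proof.* (i) Fix $(\theta,a)$ and an entry of $(m,\nabla m)$. Its mean over $I_k$ is an average of $\ell$ independent variables, one for each stratum, which are bounded in $L^4$. It is therefore within $C\ell^{-1/2}$ of its expectation in $L^4$. Since $\pi_j(k)$ is uniform, this expectation is the average of the expectations over all blocks. It differs from the average over all periods by at most $C(1-Kb\ell/T)$.

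The functions $m_{ik}$ and $\nabla m_{ik}$ have Lipschitz constant $CM_{ik}$, and $\|M_{ik}\|_4\le C$. Using an $\varepsilon$-net of $\Theta\times\mathcal A$, we obtain
$$
\chi\le C\varepsilon+C\varepsilon^{-p-d}\big(\ell^{-1/2}+1-Kb\ell/T\big),
$$
and (i) follows from (3.1).

(ii) Carlen, Lieb and Loss (2006, Theorem 1.1) prove that a uniform permutation $\pi$ and non-negative functions $\varphi_k$ satisfy
$$\mathbb E\prod_k\varphi_k(\pi(k))\le\prod_k\|\varphi_k(\pi(k))\|_2 .$$
Integrating out one permutation at a time extends this inequality to functions of $(\pi_1(k),\dots,\pi_\ell(k))$. Given the permutations, the $F_k$ are independent, and $\varphi_k=\mathbb E[F_k^2\mid\pi_1,\dots,\pi_\ell]$ is such a function. Hence $\mathbb E\prod F_k^2\le\prod\|\varphi_k\|_2\le\prod\|F_k\|_4^2$. ∎

**Lemma A.2.** *Suppose that for every $\varepsilon>0$, with probability tending to one, each individual has $\zeta_{iI}\le\varepsilon$ for more than half of the pilot folds. Then there is a sequence $\rho\to0$ such that the event*
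$$
\mathcal E=\Big\{|\tilde\theta-\theta_0|+\max_i|\tilde\alpha_i-\alpha_i|+\max_i|H_i-J_i^{-1}|\le\rho^3\Big\}
$$
*has probability tending to one.*

*Proof.* On the event in the hypothesis, the medians of $m_{iI}$ and $\partial_av_{iI}$ are uniformly within $C\varepsilon$ of $\bar m_i$ and $\partial_a\bar v_i$. The empirical criterion is thus at most $C\varepsilon$ at the true parameters, and the left-hand side of (2.1) is at most $2C\varepsilon$ at the minimizer. Assumption 2.2 gives uniform consistency of $\tilde\theta$ and $\tilde\alpha_i$. Uniform consistency of $H_i$ follows because $\partial_a\bar v_i$ is uniformly Lipschitz and $J_i^{-1}$ is bounded. Any sufficiently slowly vanishing $\rho$ has the required property. ∎

We may enlarge $\rho$, and we always assume $\rho\ge1/\log T$. For a power series $f=\sum_{j\in\mathbb N_0^d}f_jx^j$ with vector or matrix coefficients, put $\|f\|=\sum_j|f_j|\rho^{|j|}$. The same symbol denotes the induced operator norm. This norm is submultiplicative, and $|f(x)|\le\|f\|$ for $|x|\le\rho$. The $l$th entry of $Dx^j$ is $(j_l/|j|)x^j/x_l$. Consequently,
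$$
\|Df\|\le\|f\|/\rho,\qquad \|R_{iI}f\|\le\|Df\|\,\|x-Q_{iI}\|. \tag{A.1}
$$
From now on, the functions $u_{iI},v_{iI},\bar u_i,\bar v_i$ and their derivatives are evaluated at $(\theta_0,\alpha_i)$ when no argument is shown.

**Lemma A.3.** *Let $\kappa_{iI}=C(\zeta_{iI}/\rho^2+\rho M_{iI})$ with $C$ large enough. On $\mathcal E$, for all complex $\theta=\theta_0+\vartheta$ with $|\vartheta|\le\rho^2$,*
$$
\|x-Q_{iI}\|\le\rho\kappa_{iI},\qquad\|DP_{iI}-U_i\|\le\kappa_{iI}, \tag{A.2}
$$
$$
|P_{iI}(0)-\bar u_i-\partial_\theta\bar u_i\,\vartheta|+|Q_{iI}(0)-J_i^{-1}\partial_\theta\bar v_i\,\vartheta|\le\rho^2\kappa_{iI}. \tag{A.3}
$$

*Proof.* Expand $m_{iI}(\theta,\tilde\alpha_i)$ at $(\theta_0,\alpha_i)$ and use $\bar v_i=0$. This bounds the left-hand side of (A.3) by $C(\zeta_{iI}+\rho^3M_{iI})$. In particular, $|Q_{iI}(0)|\le C(\zeta_{iI}+\rho^2M_{iI})$.

The linear coefficients of $P_{iI}$ and $Q_{iI}$ are within $C(\zeta_{iI}+\rho^2M_{iI})$ of $U_i$ and of the identity matrix, respectively. The terms of higher degree have norm at most $C\rho^2M_{iI}$. Together with (A.1), this gives (A.2). ∎

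**Lemma A.4.** *Let $\mathbb P(\mathcal E)\to1$, and let $\Psi$ be a random function which is holomorphic on a fixed complex neighbourhood of $\Theta$ and real on $\Theta$. Suppose that $\Psi(\theta_0)=O_{\mathbb P}((NT)^{-1/2})$ and that, for numbers $\lambda_T\to\lambda>0$,*
$$
\sup_{\vartheta\in\mathbb C^p,\ |\vartheta|\le\rho^2}\mathbb E\big[\mathbf 1_{\mathcal E}\,|\Psi(\theta_0+\vartheta)-\lambda_TG\vartheta|\big]\le C\rho^3 . \tag{A.4}
$$
*Then a zero $\hat\theta$ closest to $\tilde\theta$ exists with probability tending to one, and*
$$\lambda(\hat\theta-\theta_0)=-G^{-1}\Psi(\theta_0)+o_{\mathbb P}((NT)^{-1/2}).$$

*Proof.* Cauchy's integral formula on the polydisc of radius $\rho^2/p$ and Fubini's theorem show that $|\partial_\theta\Psi-\lambda_TG|=O_{\mathbb P}(\rho)$, uniformly for $|\vartheta|\le\rho^2/(2p)$. With probability tending to one, $\theta\mapsto\theta-(\lambda_TG)^{-1}\Psi(\theta)$ is therefore a contraction of the real ball $|\theta-\theta_0|\le3\rho^3$ into itself.

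Its fixed point is the only zero in this ball and has the stated expansion. In particular, it lies within $\rho^3$ of $\theta_0$ with probability tending to one. On $\mathcal E$, a zero closest to $\tilde\theta$ then lies in the ball, and hence equals the fixed point. ∎

**Lemma A.5.** *Let $NT\beta(g)\to0$ for some $g=o(T)$. Uniformly over deterministic vectors $c_t$ with $|c_t|\le C$, the characteristic function of $(NT)^{-1/2}\sum_{i,t}c_t^\top\xi_{it}$ at any fixed point differs by $o(1)$ from that of the centred normal law with the same variance.*

*Proof.* By (1.1) we may centre each $\xi_{it}$ without changing the sum. Divide the periods into $n\to\infty$ stretches of almost equal length, separated by gaps of length $g$, where $ng=o(T)$. By (2.2), the gaps and the covariances between different stretches contribute $o(1)$ to the variance. Up to total variation distance $NT\beta(g)$, the $Nn$ normalized sums over the stretches are independent. Their fourth moments add up to $O(1/(Nn))$, and Lyapunov's theorem applies. ∎

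### A.2. Proof of Theorem 3.4 and Corollary 3.5

Let $c_t(\lambda)=\mathbf 1(t\in I_1\cup\dots\cup I_{k_\lambda})$ and
$$
S_T(\lambda)=\frac1{\sqrt{NT}}\sum_{i,t}c_t(\lambda)\,\xi_{it}.
$$
The theorem follows from Lemma A.4 and the next two lemmas. The corollary then follows from the continuous mapping theorem.

**Lemma A.6.** *The finite dimensional distributions of $\Sigma^{-1/2}S_T$ converge to those of a standard Brownian motion.*

*Proof.* We apply Lemma A.5 conditionally on the permutations. With $\gamma(s,t)=N^{-1}\sum_i\operatorname{Cov}(\xi_{is},\xi_{it})$, it remains to show for $\lambda\le\lambda'$ that
$$
\frac1T\sum_{s,t}\big(c_s(\lambda)c_t(\lambda')-\lambda\big)\gamma(s,t)\to0\quad\text{in probability}.
$$
By (2.2) it suffices to treat a fixed lag $h=t-s$. For all but $o(T)$ values of $s$, the periods $s$ and $s+h$ lie in the same block. In this case $c_s(\lambda)c_{s+h}(\lambda')=c_s(\lambda)$, which has expectation $k_\lambda/K\to\lambda$. The contributions of the $\ell$ strata are independent and bounded by $C/\ell$, so the variance of their sum is $O(1/\ell)$. ∎

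**Lemma A.7.** *The blocks may be assumed independent. Then $\mathbb P(\mathcal E)\to1$, the function $\Psi_\lambda$ satisfies (A.4) with $\lambda_T=k_\lambda/K$, and $\sqrt{NT}\,\Psi_\lambda(\theta_0)=S_T(\lambda)+o_{\mathbb P}(1)$.*

*Proof.* All statistics involved use only the blocks and the permutations. Making the blocks independent changes their joint law by at most $NT\beta(g)\to0$.

By Lemma A.1, the probability that $\zeta_{ik}>\varepsilon$ for $s$ given folds is at most $(\chi/\varepsilon)^{2s}$. The event in the hypothesis of Lemma A.2 therefore fails with probability at most
$$N2^q(\chi/\varepsilon)^q\le(2e\chi/\varepsilon)^q\to0 .$$
We enlarge $\rho$ so that $\rho^3\ge\chi$. Then $\|\kappa_{ik}\|_4\le C\rho$.

*Contraction.* Put $L=k_\lambda+q$ and $w_{ik}=Df_{ik}$. On $\mathcal E$, for $|\vartheta|\le\rho^2$, equations (3.2), (A.1) and (A.2) give
$$
\|w_{ik}-e_kU_i\|\le\kappa_{ik}\big(e_k+\|w_{i,k-1}\|\big).
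$$
By induction,
$$
\|w_{ik}-e_kU_i\|\le E_{ik}:=C\sum_{j=1}^{k\wedge(k_\lambda+1)}\kappa_{ij}\kappa_{i,j+1}\cdots\kappa_{ik}.
$$
Lemma A.1(ii) yields
$$
\max_{i,k}\|E_{ik}\|_2\le C\rho,\qquad\max_i\|E_{iL}\|_2\le C(C\rho)^q\le(NT)^{-1}. \tag{A.5}
$$

*Proof of (A.4).* We have $f_{ik}(0)=e_kP_{ik}(0)-w_{i,k-1}(0)Q_{ik}(0)$ and $|Q_{ik}(0)|\le\rho\kappa_{ik}$. By (A.3),
$$
\big|f_{ik}(0)-e_k(\bar u_i+\partial_\theta\bar u_i\,\vartheta)+e_{k-1}\Lambda_i\partial_\theta\bar v_i\,\vartheta\big|\le C\rho^2\kappa_{ik}+\rho\kappa_{ik}E_{i,k-1}.
$$
The right-hand side has expectation $O(\rho^3)$. Summing over $i$ and $k$ and using $\sum_i\bar u_i=0$ proves (A.4).

*Expansion at $\theta_0$.* For $|x|\le\rho$ we have
$$
f_{ik}(0)=e_kP_{ik}(x)-w_{i,k-1}(x)Q_{ik}(x)+w_{i,k-1}(x)x-w_{ik}(x)x .
$$
Take $x=x_i$ and sum over $k$. With $\Gamma_{ik}=w_{ik}(x_i)H_i-e_k\Lambda_i$, we obtain on $\mathcal E$
$$
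\sum_{k=1}^Lf_{ik}(0)=\sum_{k=1}^{k_\lambda}(u_{ik}-\Lambda_iv_{ik})+\Lambda_i(v_{i1}-v_{i,k_\lambda+1})-\sum_{k=1}^L\Gamma_{i,k-1}v_{ik}-w_{iL}(x_i)x_i .
$$
We sum over $i$ and multiply by $\sqrt{NT}/(NK)$. The first term becomes $S_T(\lambda)\,T/(Kb\ell)$. The last term is $O_{\mathbb P}((NT)^{-1/2})$ by (A.5).

Let $\mathcal F_k$ be generated by the permutations, the pilot folds and the first $k$ folds of all individuals. Then $\mathbf 1_{\mathcal E}\Gamma_{ik}$ is $\mathcal F_k$-measurable and bounded by $C(E_{ik}+\rho^3)$. Given $\mathcal F_{k-1}$, the variables $v_{1k},\dots,v_{Nk}$ are independent and centred, and their second moments are at most $C/(b\ell)$ by (2.2).

It follows that the second term has second moment $O(1/K)$. The third term, multiplied by $\mathbf 1_{\mathcal E}$, is a sum of orthogonal variables. Its second moment is at most
$$
\frac{T}{NK^2}\cdot NK\cdot\frac{C\rho^2}{b\ell}=O(\rho^2).
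$$
This proves the expansion. ∎

### A.3. Proof of Theorem 4.1

Take $\Theta=\mathcal A=[-1,1]$. Let $h$ attain the maximum in $\Delta_T$, and put $n=\lceil T/h\rceil$ and $\varepsilon=\beta_0(h)/10$. We construct laws on $n$ consecutive cells of $h$ periods and discard the periods after $T$.

Let $\mu_{\tau,a}$ be the law of $(X,Y)\in\{0,1\}\times\{-1,1\}$ with $\mathbb EX=\tau$ and $\mathbb E[Y\mid X]=aX$. It is affine in $(\tau,\tau a)$. For $a\in[0,\frac12]$ define signed measures on one cell by
$$
\omega_a=2\mu_{1/4,a}^{\otimes h}-\mu_{1/2,a}^{\otimes h},\qquad\omega_a'=\partial_a\omega_a .
$$
The one-period marginals of $\omega_a$ do not depend on $a$, so those of $\omega_a'$ vanish. The total variation norm of $\omega_a'$ is at most $h$. By the Jordan decomposition,
$$\omega_a'=s_a(\nu_a^+-\nu_a^-),\qquad 0\le s_a\le h/2,$$
where $\nu_a^+$ and $\nu_a^-$ are exchangeable probability measures with the same one-period marginals. Put
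$$
\omega_a^\pm=(1-\varepsilon)\mu_{1/2,a'}^{\otimes h}+\varepsilon\nu_a^\pm ,
$$
where $a'$ is chosen so that $X(Y-aX)$ has mean zero in each period under both laws. Since $|X(Y-aX)|\le3/2$, we have $|a'-a|\le3\varepsilon/(1-\varepsilon)\le1/3$. Moreover, $\omega'_a=(s_a/\varepsilon)(\omega_a^+-\omega_a^-)$.

Call a law *admissible with effect $a$* if the cells are independent, at most one cell has law $\omega_a^+$ or $\omega_a^-$, and each other cell has law $\mu_{1/4,a}^{\otimes h}$ or $\mu_{1/2,a}^{\otimes h}$. Our class consists of the panels whose individuals have admissible laws, with $\theta_0=N^{-1}\sum_i\alpha_i$.

An admissible law is within total variation distance $\varepsilon$ of a law with independent periods. Its mixing coefficients are therefore at most $3\varepsilon\le\beta_0(k)$ for $k<h$, and they vanish for $k\ge h$. We also have $\mathbb EX_{it}\ge1/4$ and $G=-1$. In each cell the variance of the sum of $X(Y-aX)$ is at least a constant times the number of periods, so $\Sigma$ is bounded away from zero. Hence all assumptions hold with common constants.

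Consider the identity
$$
\omega_{1/2}^{\otimes n}-\omega_0^{\otimes n}-\sum_{j=1}^n\int_0^{1/2}\frac{s_a}{\varepsilon}\;\omega_a^{\otimes(j-1)}\otimes(\omega_a^+-\omega_a^-)\otimes\omega_a^{\otimes(n-j)}\,da=0 .
$$
Expanding each factor $\omega_a$ writes it as $\int\mu\,d\sigma(\mu,a)=0$, where $\sigma$ is a signed measure of total mass zero on pairs of an admissible law and its effect. For each $a$ the integrand has mass zero, and therefore $\int a\,d\sigma=1/2$. The total variation norm of $\sigma$ is at most
$$
2\cdot3^n+3^{n-1}\frac{nh}{2\varepsilon}\le\frac{3^nT}{\varepsilon}=\frac1{4\Delta_T}.
$$
Normalizing the positive and negative parts of $\sigma$ gives two priors. They induce the same law for the series of an individual, while their mean effects $a_+$ and $a_-$ differ by at least $4\Delta_T$.

Draw the individuals independently from either prior. The law of the data is the same in both cases. The events $|\hat\theta-a_\pm|<2\Delta_T$ are disjoint, so one of them has probability at most $1/2$. Under the corresponding prior, Chebyshev's inequality gives $\mathbb P(|\theta_0-a_\pm|\ge\Delta_T)\le1/(N\Delta_T^2)$. The asserted bound thus holds on average over this prior, and hence for the supremum. ∎

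### A.4. Proof of Theorem 4.2

The growth condition gives $q\log q=o(T)$. Hence $b\to\infty$, $b2^r\ge bq\ge T^{2/3}$ and $|I_*|/T\to1$. Since $N\beta(bq)\to0$, we may assume that the three trees and $I_*$ are independent.

*The pilot folds.* By homogeneity, (2.2) and the net argument of Lemma A.1, $\|\zeta_{iI}\|_4\to0$ uniformly over individuals and folds. Put $F_I=\exp(4\cdot\mathbf 1\{\zeta_{iI}>\varepsilon\})$, and let $a_j\ge1$ be the largest value of $\mathbb E\prod_IF_I$ over individuals and subtrees of depth $j$. Then $a_0=1$ and
$$
a_j\le(1+o(1))\,a_{j-1}^2+2\beta(b2^j)e^{4\cdot2^j}\le2a_{j-1}^2,
$$
so that $a_r\le2^{2^r-1}$. By Markov's inequality, the event in the hypothesis of Lemma A.2 fails with probability at most $N(2e^{-2})^{2^r-1}\to0$.

Enlarge $\rho$ so that $\rho\ge b^{-1/8}$. We now condition on the first tree, work on $\mathcal E$, fix $|\vartheta|\le\rho^2$, and omit the index $i$ where possible.

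*The operators.* The means $\bar P$, $\bar Q$ and $\bar A$ of $P_I$, $Q_I$ and $A_I$ do not depend on $I$. The estimates of Lemma A.3 hold for $\bar P$ and $\bar Q$ with $\kappa=C\rho$, and thus $\|\bar A-\mathrm{Id}\|\le C\rho$. As $M$ is bounded, $\|P_I\|\le C$ and $\|A_I\|\le C/\rho$. Applying (2.2) to each Taylor coefficient gives
$$
\mathbb E\|P_I-\bar P\|^2+\rho^2\,\mathbb E\|A_I-\bar A\|^2\le C/|I| . \tag{A.6}
$$

For a tree of depth $j$ put $F=B-\bar A^{-1}$. Then (4.1) reads
$$
F=-F'\bar AF''+B'(\bar A-A_I)B'',
$$
and induction gives the deterministic bound $\|B\|\le(C/\rho)^{2^j-1}$. Making the two subtrees and the root fold independent therefore changes $\mathbb EF$ and $(\mathbb E\|F\|^2)^{1/2}$ by at most
$$(C/\rho)^{2^j}\beta(b2^j)^{1/2}\le\varepsilon_j:=e^{-c'b2^j},$$
where $c'>0$ is a constant.

Let $\mu_j$ and $\sigma_j$ be the largest values of $\|\mathbb EF\|$ and $(\mathbb E\|F\|^2)^{1/2}$ over subtrees of depth $j$. Then $\mu_0=\sigma_0\le C\rho$, and
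$$
\mu_j\le2\mu_{j-1}^2+\varepsilon_j,\qquad\sigma_j\le2\sigma_{j-1}^2+\frac{C(2+\sigma_{j-1})^2}{\rho\sqrt{b2^j}}+\varepsilon_j .
$$
Since $\rho\to0$ and $\rho\sqrt b\to\infty$, induction yields
$$
\mu_j\le\tfrac14e^{-2^j},\qquad \sigma_j\le\tfrac18e^{-2^j}+\frac{C_1}{\rho\sqrt{b2^j}}
$$
for a suitable constant $C_1$. In particular,
$$
\mu_r\le(NT)^{-1},\qquad\sigma_r\le CT^{-1/3}/\rho . \tag{A.7}
$$

*The estimating equation.* Put $\bar f=\bar A^{-1}\bar P$, $h=f_i-\bar f$, $\delta=P_{I_*}-A_{I_*}\bar f$ and $F=B^{(3)}-\bar A^{-1}$. The $i$th summand of $\Psi^*$ equals $[\bar f+\bar A^{-1}\delta](0)+\varrho_i$, where
$$
\varrho_i=\big[F\delta+\bar A^{-1}(\bar A-A_{I_*})h-FA_{I_*}h\big](0).
$$
The variables $F$, $h$ and $(\delta,A_{I_*})$ are independent, and $\mathbb E\delta=0$. By (A.6) and (A.7),
$$\mathbb E\|h\|^2\le CT^{-2/3}/\rho^2,\qquad \mathbb E\|\delta\|^2\le C/(T\rho^2).$$
Consequently, $|\mathbb E\varrho_i|\le C/(NT)$ and $\|\varrho_i\|_2\le C\rho^{-3}T^{-2/3}=o(T^{-1/2})$. The $\varrho_i$ are conditionally independent, so their average is $o_{\mathbb P}((NT)^{-1/2})$.

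From $\bar f=\bar P+D\bar f\,(x-\bar Q)$, (A.1) and (A.2) we obtain $\|D\bar f-U_i\|\le C\rho$. By (A.3),
$$
\bar f(0)=\bar P(0)-D\bar f(0)\bar Q(0)=\bar u_i+(\partial_\theta\bar u_i-\Lambda_i\partial_\theta\bar v_i)\vartheta+O(\rho^3).
$$
Since $T^{-1/2}/\rho=o(\rho^3)$, this proves (A.4) for $\Psi^*$ with $\lambda_T=1$.

At $\theta=\theta_0$ we have $\bar Q(x_i)=0$. By (2.3), $(\bar Af)(x_i)=f(0)$ for every $f$, and hence $(\bar A^{-1}\delta)(0)=\delta(x_i)$. A second application of (2.3) gives
$$
[\bar f+\bar A^{-1}\delta](0)=u_{iI_*}-D\bar f(x_i)H_i\,v_{iI_*}.
$$
The matrix $D\bar f(x_i)H_i=\Lambda_i+O(\rho)$ depends only on the first tree. Therefore
$$\sqrt{NT}\,\Psi^*(\theta_0)=\frac1{\sqrt{NT}}\sum_i\sum_{t\in I_*}\xi_{it}+o_{\mathbb P}(1),$$
and the assertion follows from Lemmas A.4 and A.5. ∎

### A.5. Proof of Theorem 4.3

Put $\eta=e^{-11cT/\log T}$. We construct a mixture of laws with parameter $\sqrt2$ which coincides with a mixture of laws with parameter $\sqrt2+\eta$.

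A series consists of binary variables $y_s$, indexed by $s=(t,l)$ with $t\le T$ and $l\in\{0,1\}$. For $\tau=(\tau_0,\tau_1)$ let $\mu_\tau$ be the product law with $\mathbb Ey_{(t,l)}=\tau_l$, and put
$$\chi_S=\prod_{(t,l)\in S}(y_{(t,l)}-\tau_l).$$
Divide the periods into $n=\lfloor T^{1/4}\rfloor$ consecutive cells of length at most $2T^{3/4}$. We call a non-empty index set $S$ *paired* if no cell contains exactly one of its elements.

*Step 1: perturbations which are mixtures of mixing laws.* Let $S$ be paired, and let $\nu(h)$ be the number of distances larger than $h$ between consecutive periods occurring in $S$. Since $\int_0^\infty\nu(h)\,dh\le T$, there is an $h\in[2T^{3/4},T^{7/8}]$ with $h\nu(h)\le9T/\log T$.

Cutting $S$ at these $\nu(h)$ places gives clusters $S_0,\dots,S_{\nu(h)}$, each with at least two elements. For signs $\sigma_j$, consider the law with $\mu_\tau$-density
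$$
\prod_j\big(1+\sigma_je^{-ch}\chi_{S_j}\big). \tag{A.8}
$$
Under this law each $y_{(t,l)}$ still has mean $\tau_l$.

Integrating out the periods strictly between $t$ and $t+k$ removes every factor whose cluster meets them. At most one remaining cluster has elements on both sides, and this is possible only if $k\le h$. Hence the mixing coefficient at lag $k$ is at most $e^{-ch}\mathbf 1(k\le h)\le e^{-ck}$.

The average of (A.8) over all signs with a prescribed product is $1\pm e^{-ch(\nu(h)+1)}\chi_S$, and $h(\nu(h)+1)\le10T/\log T$. It follows that every $\mu_\tau$-density of the form
$$
1+\sum_{S\text{ paired}}c_S\chi_S,\qquad\sum_S|c_S|\le e^{-10cT/\log T}, \tag{A.9}
$$
defines a finite mixture of $\mu_\tau$ and laws of the form (A.8).

*Step 2: a family of low degree.* For $\tau,\tau'\in[\frac14,\frac34]^2$, replace the restriction of $\mu_\tau$ to each cell by its first order Taylor polynomial in $\tau$ at $\tau'$. Let $\mu_{\tau,\tau'}$ be the product of these signed measures. It is a polynomial of degree at most $n$ in $\tau$, and $\mu_{\tau',\tau'}=\mu_{\tau'}$.

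With $\delta_{(t,l)}=(\tau_l'-\tau_l)/(\tau_l(1-\tau_l))$, the factor belonging to one cell has $\mu_\tau$-density
$$
\sum_{S\subset\text{cell}}(1-|S|)\,\chi_S\prod_{s\in S}\delta_s .
$$
The terms with $|S|=1$ vanish. Thus $\mu_{\tau,\tau'}$ has a density $1+\sum_{S\text{ paired}}c_S\chi_S$, and for $|\tau-\tau'|\le1/T$,
$$
\sum_S|c_S|\le\prod_s(1+2|\delta_s|)-1\le CT|\tau-\tau'| . \tag{A.10}
$$

*Step 3: interpolation.* Let $n_*=(n+1)^2$. For $0\le j<n_*$ put
$$
a_j=\tfrac12e^{-j/T^2},\qquad \tau^{j}=\big(a_j,a_j^{\sqrt2}\big),\qquad \tilde\tau^{j}=\big(a_j,a_j^{\sqrt2+\eta}\big).
$$
All these points are within $1/T$ of each other. We seek weights $L_{jk}$ such that $\sum_jL_{jk}\varphi(\tau^j)=\varphi(\tilde\tau^k)$ for all monomials $\varphi(\tau)=\tau_0^{l}\tau_1^{l'}$ with $0\le l,l'\le n$. With $z_{ll'}=\exp(-(l+l'\sqrt2)/T^2)$, these equations read
$$
\sum_j\big(L_{jk}-\mathbf 1(j=k)\big)z_{ll'}^{\,j}=z_{ll'}^{\,k}\big(a_k^{l'\eta}-1\big).
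$$

The right-hand sides are bounded in absolute value by $n\eta$. Since $|l^2-2l'^2|\ge1$ for integers $(l,l')\neq(0,0)$, distinct exponents $l+l'\sqrt2$ differ by at least $1/(3n)$. The $n_*$ nodes $z_{ll'}\in(0,1]$ are therefore separated by at least $T^{-3}$. Lagrange's interpolation formula shows that the weights exist and satisfy
$$
\sum_{j,k}|L_{jk}-\mathbf 1(j=k)|\le n_*^2\,n\eta\,(2T^3)^{n_*}\le\eta\,e^{C\sqrt T\log T}. \tag{A.11}
$$

By Step 2, $\mu_{\tilde\tau^k}=\sum_jL_{jk}\mu_{\tau^j,\tilde\tau^k}$. Put $L_j=\sum_kL_{jk}$, so that $L_j\ge1/2$ and $\sum_jL_j=n_*$. Then
$$
\frac1{n_*}\sum_k\mu_{\tilde\tau^k}=\sum_j\frac{L_j}{n_*}\,\mu^{(j)},\qquad\mu^{(j)}=\frac1{L_j}\sum_kL_{jk}\,\mu_{\tau^j,\tilde\tau^k}. \tag{A.12}
$$
By (A.10), (A.11) and $|\tau^j-\tilde\tau^j|\le\eta$, the $\mu_{\tau^j}$-density of $\mu^{(j)}$ has the form $1+\sum_{S\text{ paired}}c_S\chi_S$ with
$$\sum_S|c_S|\le\eta\,e^{C\sqrt T\log T}\le e^{-10cT/\log T}.$$
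It therefore satisfies (A.9). By Step 1, the right-hand side of (A.12) is a mixture of homogeneous laws with parameter $\sqrt2$ and $\beta(k)\le e^{-ck}$. The left-hand side is a mixture of laws with independent observations and parameter $\sqrt2+\eta$.

*Step 4: conclusion.* Our class consists of the panels whose individual laws all come from the same side of (A.12). Distinct variables $y_s$ have covariance at most $e^{-cT^{3/4}}$ in absolute value, so $\Sigma$ converges to a positive limit. The remaining assumptions hold because $J_i=-1$ and $\partial_\theta a^\theta$ is negative and bounded away from zero on $\Theta\times\mathcal A$.

Drawing the individuals independently from either mixture produces the same law of the data. The events $|\hat\theta-\sqrt2|<\eta/2$ and $|\hat\theta-\sqrt2-\eta|<\eta/2$ are disjoint, so one of them has probability at most $1/2$. ∎

### A.6. Proof of Corollary 4.4

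Sufficiency follows from Theorem 3.4 with Remark 3.2, and from Theorem 4.2.

Suppose that $\log N\ge c_0\sqrt T$ along a subsequence. Apply Theorem 4.1 with $\beta_0(k)=\exp(-c_0^2k/400)$. The choice $h=\lceil20\sqrt T/c_0\rceil$ shows that $\Delta_T\ge N^{-1/4}$ for large $T$.

If instead $\log N\ge c_0T/\log T$ along a subsequence, apply Theorem 4.3 with $c=c_0/44$. Then $e^{-11cT/\log T}\ge N^{-1/4}$.

In both cases the worst-case probability of an error of at least $N^{-1/4}/2$ is at least $1/2-o(1)$, for every estimator. This excludes uniform $\sqrt{NT}$-consistency. ∎
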